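\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Err}{\mathsf{E}}

\begin{document}

\title{Sharp Error Bounds for Particle Mean-Field Variational Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
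\maketitle

\begin{abstract}
PAVI is a particle algorithm for nonparametric mean-field variational inference, due to Du, Wang, Zhang and Zhong. Suppose that the target on $\R^m$ has an $\alpha$-strongly convex and $L$-smooth potential. We prove that with $N$ particles, batch size $B$ and any step-size $h\le 1/L$, the long-run 2-Wasserstein error of PAVI is at most a universal constant times $\sqrt{m/\alpha}\,(\sqrt{\log N/N}+\sqrt{Lh/B}+Lh)$. We also prove that each of the three terms is necessary. The factor $\log N$ drops to $\log\log N$, as for independent samples, once $N\ge (L/\alpha)^5$. We construct ill-conditioned targets for which it does not drop.
\end{abstract}

\section{Introduction}

Mean-field variational inference (MFVI) replaces a distribution $p\propto e^{-V}$ on $\R^m$ by the product distribution $q_*$ that is closest to it in Kullback--Leibler divergence \cite{BKM17}. When no parametric form is imposed on the marginals, this is an infinite-dimensional problem. Du, Wang, Zhang and Zhong \cite{DWZZ} proposed to solve it with PArticle VI (PAVI). The algorithm represents each marginal by $N$ particles and moves them by Langevin steps of size $h$, with a drift estimated from a batch of $B$ samples.

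Suppose that $\alpha I\preceq\nabla^2V\preceq LI$, and write $\kappa=L/\alpha$. The main theorem of \cite{DWZZ} states that for $h<1/(4\kappa L)$, the root mean square 2-Wasserstein error of PAVI is at most an exponentially decaying term plus
\begin{equation}\label{eq:old}
C\sqrt{\frac m\alpha}\bigg(\sqrt{\frac{\log N}{N}}+\sqrt{\kappa Lh}\bigg).
\end{equation}
This leaves open the correct dependence on $h$, $B$ and $\kappa$. It also leaves a gap in $N$, since independent Gaussian samples achieve $\log\log N$ in place of $\log N$.

\paragraph{Contributions}
Under the same assumption on $V$, and for all $h\le1/L$, we replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
2\sqrt{\frac m\alpha}\bigg(\sqrt{\frac{3+\log N}{N}}+\sqrt{\frac{2Lh}{B}}+6Lh\bigg).
\end{equation}
The guarantee on total work improves by a factor of $\kappa$. The number of iterations for accuracy $\varepsilon/\sqrt\alpha$ falls from $\kappa^2m/\varepsilon^2$ to $\kappa\sqrt m/\varepsilon$, up to a logarithm.

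We then prove lower bounds. For $m,\kappa\ge2$, the last two terms in \eqref{eq:new} are of optimal order for every $N$, $B$ and $h$. For the first term, one would hope to replace $\log N$ by $\log\log N$ while keeping the constant universal. We prove that this is possible when $N\ge\kappa^5$ and impossible in general: the worst-case error has exactly the order \eqref{eq:new} when $\kappa\ge N^2$ and $m\ge N^3$. We do not locate the transition between the two regimes exactly.

\paragraph{Related work}
PAVI discretizes the independent projection of the Langevin diffusion, studied by Lacker \cite{Lac23}. Other algorithms for MFVI based on Wasserstein geometry appear in \cite{YY22,JCP25}.

The closest work after \cite{DWZZ} is that of Nguyen and Vu \cite{NV26}, who analyze PAVI for smooth potentials that need not be convex. In the strongly convex case their bound is, up to constants and the decaying term,
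\[
\Big(1+\frac{\lambda}{\alpha}\Big)\varepsilon_N+\sqrt{\frac{h\Gamma}{\alpha B}}+\frac L\alpha\sqrt{h(h\Gamma+m)} .
\]
Here $\varepsilon_N$ is the error of $N$ independent samples from $q_*$, $\Gamma=\E_{q_*}\|\nabla V\|^2$, and $\lambda$ measures the sensitivity of the drift to the law of the other coordinates. Their general estimate is $\lambda\le\sqrt m\,L$. This bound already isolates a batch term of order $B^{-1/2}$. Its discretization term is no smaller than that of \eqref{eq:old}, and its particle term carries the factor $1+\lambda/\alpha$. That factor accounts for a discrepancy which is missing from the argument of \cite{DWZZ}; see Remark~\ref{rem:gap}. Our bound shows that the factor can be removed.

We separate the error of sampling a finite-particle Gibbs measure from the error of that measure itself, as Kook et al.\ \cite{KZCEL24} do for mean-field Langevin dynamics. For the first part we use the recent bound of Pedrotti and Whalley \cite{PW26} on the unadjusted Langevin algorithm. The upper bound of order $Lh$ on the discretization error comes from their theorem. Our main work concerns the second part and the lower bounds. One ingredient is a bias estimate of order $1/N$, in the spirit of sharp propagation of chaos \cite{Lac22,AL26}. The uniform-in-time result of \cite{AL26} assumes higher derivatives and a weak interaction. Our estimate is for the equilibrium and uses only the two Hessian bounds.

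\paragraph{Outline}
Section~\ref{sec:mfvi} sets up the problem, and Section~\ref{sec:alg} describes the algorithm and its Gibbs measure. The results are stated in Section~\ref{sec:theory} and proved in Section~\ref{sec:proofs}, using the lemmas of Section~\ref{sec:lemmas}. Section~\ref{sec:disc} lists what remains open.

\paragraph{Notation}
We write $[m]=\{1,\dots,m\}$ and $\log_+=\max\{\log,0\}$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for arrays, and $\W$ is the 2-Wasserstein distance. The letters $C,c$, with or without subscripts zero to two, denote positive universal constants. Those without subscripts may change between occurrences. We write $a\asymp b$ if $ca\le b\le Ca$. A superscript or subscript $-i$ omits the $i$-th coordinate.

\section{Mean-field variational inference}\label{sec:mfvi}

\subsection{Problem setup}
Given $p\propto e^{-V}$ on $\R^m$, MFVI is the problem
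\begin{equation}\label{eq:mfvi}
\min\big\{\KL(q\|p):\ q=q^1\otimes\cdots\otimes q^m\big\}.
\end{equation}
For a distribution $\nu$ on $\R^{m-1}$, let $\bar V_i(t,\nu)$ be the average of $V(x)$ over $x_{-i}\sim\nu$ with $x_i=t$ held fixed. Primes on $\bar V_i$ refer to $t$. We denote the solution of \eqref{eq:mfvi} by $q_*$ and set $V_i=\bar V_i(\cdot,q_*^{-i})$.

\subsection{Particle approximations}
\begin{definition}
For an array $X\in\R^{m\times N}$, let $q_X^i=\frac1N\sum_j\delta_{X^{i,j}}$ and $q_X=q_X^1\otimes\cdots\otimes q_X^m$. For a distribution $P$ on arrays, let
\[
\err(P)=\sqrt{\E_{X\sim P}\W^2(q_X,q_*)} .
\]
\end{definition}
Recall that $\W^2$ is additive over product measures and convex in each argument, and that monotone couplings are optimal on the line. In particular $\W(q_X,q_Y)\le\|X-Y\|/\sqrt N$, with equality after a suitable permutation of each row of $X$. By Minkowski's inequality,
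\begin{equation}\label{eq:errlip}
|\err(P)-\err(P')|\le\W(P,P')/\sqrt N .
\end{equation}

\section{The particle algorithm and its Gibbs measure}\label{sec:alg}

\subsection{PArticle VI}
For $J\in[N]^m$, put $X_J=(X^{1,J_1},\dots,X^{m,J_m})$. If $J$ is uniformly distributed, then $X_J\sim q_X$. Define an array $G(X,J)$ by
\[
G(X,J)^{i,j}=\partial_iV\big(X^{1,J_1},\dots,X^{i-1,J_{i-1}},X^{i,j},X^{i+1,J_{i+1}},\dots,X^{m,J_m}\big).
\]
PAVI \cite[Algorithm 2]{DWZZ} is the iteration
\begin{equation}\label{eq:pavi}
X_{n+1}=X_n-hG_n(X_n)+\sqrt{2h}\,\xi_n,\qquad G_n(X)=\frac1B\sum_{b=1}^BG(X,J_{n,b}).
\end{equation}
The $J_{n,b}$ are uniform on $[N]^m$ and the arrays $\xi_n$ are standard Gaussian. All are independent of each other and of $X_0$. We always assume $\E\|X_0\|^2<\infty$. One iteration evaluates $mNB$ partial derivatives of $V$.

\subsection{A potential on arrays}
With $J$ uniform, define
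\[
U(X)=N\int V\,\rd q_X=N\,\E_JV(X_J).
\]
For each $i$ we have $U(X)=\sum_j\bar V_i(X^{i,j},q_X^{-i})$, so that
\begin{equation}\label{eq:gradU}
\partial_{i,j}U(X)=\bar V_i'(X^{i,j},q_X^{-i})=\E_JG(X,J)^{i,j}.
\end{equation}
Thus PAVI is a stochastic gradient Langevin algorithm for the Gibbs measure
\[
\Pi\propto e^{-U}\quad\text{on }\R^{m\times N}.
\]
This measure is invariant under separate permutations of the rows' entries. Given the other rows, the entries of row $i$ are i.i.d.\ with density proportional to $e^{-\bar V_i(\cdot,q_X^{-i})}$. Finally, for any array $Z$,
\begin{equation}\label{eq:hessU}
\langle Z,\nabla^2U(X)Z\rangle=N\,\E_J\langle Z_J,\nabla^2V(X_J)Z_J\rangle,\qquad\|Z\|^2=N\,\E_J\|Z_J\|^2 .
\end{equation}

\section{Theoretical analysis}\label{sec:theory}

Our only hypothesis is that of \cite{DWZZ}.

\begin{assumption}\label{ass}
$V\in C^2(\R^m)$ and $\alpha I\preceq\nabla^2V\preceq LI$, where $0<\alpha\le L$. We write $\kappa=L/\alpha$.
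\end{assumption}

We call a distribution on any Euclidean space \emph{regular} if its density is $e^{-F}$ with $F\in C^2$ and $\alpha I\preceq\nabla^2F\preceq LI$. By \eqref{eq:hessU}, $\Pi$ is regular.

\begin{lemma}[Theorem 1.1 of \cite{LMY24}]\label{lem:fixed}
Under Assumption~\ref{ass}, problem \eqref{eq:mfvi} has a unique solution $q_*$. It is the only product distribution $q$ with positive density and $V\in L^1(q)$ such that $q^i\propto e^{-\bar V_i(\cdot,q^{-i})}$ for all $i$.
\end{lemma}

In particular each $q_*^i\propto e^{-V_i}$ is regular. Our first result is the upper bound.

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass} hold, and run PAVI with $N\ge1$, $B\ge1$ and $0<h\le1/L$. For all $n\ge0$,
\[
\sqrt{\E\W^2(q_{X_n},q_*)}\le(1-\alpha h)^{n/2}\sqrt{\E\W^2(q_{X_0},q_*)}+2\sqrt{\frac m\alpha}\bigg(\sqrt{\frac\Lambda N}+\sqrt{\frac{2Lh}{B}}+6Lh\bigg),
\]
where $\Lambda=3+\log N$. If $N\ge3$, the same holds with $\Lambda=C(\log\log N+\kappa^5/N)$.
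\end{theorem}

The three persistent terms have different origins.
\begin{itemize}
\item Particles: $\sqrt{m\Lambda/(\alpha N)}$ bounds the error of an exact sample from $\Pi$. With the first choice of $\Lambda$, it does not involve $L$.
\item Batch: one batch moves all the particles of a row together, so its noise is not averaged out by increasing $N$.
\item Time discretization: this error is of first order in $h$. It is therefore the batch noise that dominates when $B=1$.
\end{itemize}

We will see that $\E\W^2(q_{X_n},q_*)$ has a limit that does not depend on $X_0$. Define the worst-case error
\[
\Err=\sup_V\lim_{n\to\infty}\sqrt{\E\W^2(q_{X_n},q_*)},
\]
where the supremum is over all $V$ satisfying Assumption~\ref{ass}, with $m,\alpha,L,N,B,h$ fixed.

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $\kappa\ge2$, $N\ge3$, $B\ge1$ and $0<h\le1/L$. Then
\[
\Err\ge c\sqrt{\frac m\alpha}\bigg(\sqrt{\frac{\Lambda'}{N}}+\sqrt{\frac{Lh}{B}}+Lh\bigg),
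\]
where $\Lambda'=\log\log N$. If $m\ge N^3$, the same holds with $\Lambda'=\log\log N+\log_+\min\{N,\kappa/N\}$.
\end{theorem}

Comparing the two theorems gives the exact order of the error in two regimes.

\begin{corollary}\label{cor:sharp}
In the setting of Theorem~\ref{thm:lower},
\[
\frac{\alpha\,\Err^2}{m}\asymp\frac{Lh}{B}+L^2h^2+
\begin{cases}
\dfrac{\log\log N}{N}&\text{if }N\ge\kappa^5,\\[2ex]
\dfrac{\log N}{N}&\text{if }\kappa\ge N^2\text{ and }m\ge N^3 .
\end{cases}
\]
\end{corollary}

The condition $\kappa\ge N^2$ can be relaxed to $\kappa\ge N^{1+\delta}$, with constants depending on $\delta>0$. Next we tune the algorithm.

\begin{corollary}\label{cor:complexity}
Let Assumption~\ref{ass} hold, let $\varepsilon\in(0,1)$, and put $w_0=\sqrt{\alpha\,\E\W^2(q_{X_0},q_*)}$. If
\[
N\ge\frac{Cm}{\varepsilon^2}\log\frac{2m}{\varepsilon},\qquad
h=\frac1L\min\Big\{\frac{B\varepsilon^2}{128m},\frac{\varepsilon}{48\sqrt m}\Big\},\qquad
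n\ge\frac{2}{\alpha h}\log_+\frac{4w_0}{\varepsilon},
\]
then $\sqrt{\alpha\,\E\W^2(q_{X_n},q_*)}\le\varepsilon$.
\end{corollary}

Indeed, each of the four terms in Theorem~\ref{thm:upper} is then at most $\varepsilon/(4\sqrt\alpha)$. Up to the logarithm, the number of iterations is $\kappa m/\varepsilon^2$ for $B=1$. It is $\kappa\sqrt m/\varepsilon$ for $B\asymp\sqrt m/\varepsilon$, with the same total work. The bound \eqref{eq:old} asks for $\kappa^2m/\varepsilon^2$ iterations, whatever the batch size. By Theorem~\ref{thm:lower}, for $m,\kappa\ge2$ and small $\varepsilon$, the step-size in Corollary~\ref{cor:complexity} cannot be increased by more than a constant factor.

\begin{remark}\label{rem:gap}
The proof of \eqref{eq:old} in the December 2025 version of \cite{DWZZ} rests on a recursion which implies $\limsup_n\E\W^2(q_{X_n},q_{Y_n})=O(h)$ for fixed $N$. Here each $Y_n$ has i.i.d.\ columns drawn from $q_*$. This cannot hold in general. For the Gaussian target in Step 2 of Section~\ref{sec:lower1}, the statistic $s(X_n)$ has limiting second moment at least $1/(\alpha N)$ for every $h$, by \eqref{eq:gauss}. On the other hand $\E s(Y_n)^2=2/((\alpha+L)N)$, and $\W(q_X,q_Y)\ge|s(X)-s(Y)|$. Theorem~\ref{thm:upper}, whose proof does not use that recursion, shows that the statement \eqref{eq:old} is nevertheless true.
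\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

We use three propositions, all under Assumption~\ref{ass}. The first compares the algorithm with $\Pi$.

\begin{proposition}\label{prop:chain}
Let $0<h\le1/L$. Two copies of \eqref{eq:pavi} driven by the same indices and noise satisfy $\E\|X_n-Y_n\|^2\le(1-\alpha h)^n\E\|X_0-Y_0\|^2$. The chain has a unique invariant law $\Pi_{h,B}$ with finite second moment, and
\[
\W(\Pi_{h,B},\Pi)\le\sqrt{mN/\alpha}\,\big(\sqrt{2Lh/B}+6Lh\big).
\]
\end{proposition}

The other two compare $\Pi$ with $q_*$. Let $\mu^i$ be the law of $X^{i,1}$ under $\Pi$, and let $\mu=\mu^1\otimes\cdots\otimes\mu^m$.

\begin{proposition}\label{prop:log}
For all $N\ge1$, $\ \err(\Pi)^2\le m(3+\log N)/(\alpha N)$.
\end{proposition}

\begin{proposition}\label{prop:bias}
If $N\ge2\kappa^{5/2}$, then $\W(\mu,q_*)\le2\kappa^{5/2}\sqrt{m/\alpha}\,/N$.
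\end{proposition}

We first check that $\err(\Pi)^2\le m\Lambda/(\alpha N)$ also holds for the second choice of $\Lambda$. If $N<2\kappa^{5/2}$, then $\kappa^5/N>N/4$ and Proposition~\ref{prop:log} suffices. Otherwise, in view of Proposition~\ref{prop:bias}, it is enough to show that
\begin{equation}\label{eq:fluct}
\E_\Pi\W^2(q_X^i,\mu^i)\le\frac{C\log\log N}{\alpha N},\qquad i\in[m].
\end{equation}
The law of row $i$ is regular and permutation invariant. Let $T$ be the optimal transport map from $N(0,I_N)$ to this law. It is $\alpha^{-1/2}$-Lipschitz by Lemma~\ref{lem:facts}(b), and it commutes with permutations because it is unique. Write $\hat z$ for the empirical measure of the entries of $z\in\R^N$. Since $\W(\hat z,\hat z')$ is the minimum of $\|z-\pi z'\|/\sqrt N$ over permutations $\pi$, we have $\W(\widehat{Tz},\widehat{Tz'})\le\alpha^{-1/2}\W(\hat z,\hat z')$. Take $z,z'$ to be independent standard Gaussian vectors. Then $\mu^i=\E\,\widehat{Tz'}$, and convexity gives
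\[
\E_\Pi\W^2(q_X^i,\mu^i)\le\E\W^2(\widehat{Tz},\widehat{Tz'})\le\frac4\alpha\,\E\W^2\big(\hat z,N(0,1)\big).
\]
Now \eqref{eq:fluct} follows from Lemma~\ref{lem:facts}(d).

By \eqref{eq:errlip} and Proposition~\ref{prop:chain}, for either choice of $\Lambda$,
\[
\err(\Pi_{h,B})\le\sqrt{m/\alpha}\,\big(\sqrt{\Lambda/N}+\sqrt{2Lh/B}+6Lh\big).
\]
Draw $Y_0\sim\Pi_{h,B}$ independently of $X_0$. Permuting entries within the rows of $X_0$ does not change the law of $q_{X_n}$, so we may assume $\|X_0-Y_0\|=\sqrt N\,\W(q_{X_0},q_{Y_0})$. Run the two chains with the same indices and noise. Proposition~\ref{prop:chain} gives
\[
\sqrt{\E\W^2(q_{X_n},q_{Y_n})}\le(1-\alpha h)^{n/2}\Big(\sqrt{\E\W^2(q_{X_0},q_*)}+\err(\Pi_{h,B})\Big).
\]
Since $Y_n\sim\Pi_{h,B}$, the triangle inequality finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:chain}}

For arrays $X,Y$, let
\[
M(X,Y)=\langle\nabla U(X)-\nabla U(Y),X-Y\rangle=N\,\E_J\langle\nabla V(X_J)-\nabla V(Y_J),X_J-Y_J\rangle .
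\]
Then $M(X,Y)\ge\alpha\|X-Y\|^2$. Convexity and smoothness give the co-coercivity inequality $\|\nabla V(x)-\nabla V(y)\|^2\le L\langle\nabla V(x)-\nabla V(y),x-y\rangle$. Summing over $j$ in row $i$ has the same effect as averaging over $J_i$ and multiplying by $N$. Hence
\begin{equation}\label{eq:coco}
\E_J\|G(X,J)-G(Y,J)\|^2=N\,\E_J\|\nabla V(X_J)-\nabla V(Y_J)\|^2\le L\,M(X,Y).
\end{equation}
By Jensen's inequality the same upper bound holds for $G_n$. Using \eqref{eq:gradU} and $hL\le1$, we get
\begin{equation}\label{eq:onestep}
\E\|X-Y-h(G_n(X)-G_n(Y))\|^2\le\|X-Y\|^2-hM(X,Y)\le(1-\alpha h)\|X-Y\|^2 .
\end{equation}
This proves the contraction. Banach's fixed point theorem in the Wasserstein space gives $\Pi_{h,B}$.

Now start the chain from $X_0\sim\Pi_{h,B}$. Let $X_*$ be the array all of whose columns equal the minimizer of $V$, so that $G(X_*,J)=0$. The first inequality in \eqref{eq:onestep} yields
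\[
\E\|X_{n+1}-X_*\|^2\le\E\|X_n-X_*\|^2-h\,\E M(X_n,X_*)+2hmN .
\]
By stationarity, $\E M(X_n,X_*)\le2mN$. Together with \eqref{eq:coco}, this gives
\[
\E\|G_n(X_n)-\nabla U(X_n)\|^2\le\frac1B\,\E\|G(X_n,J)\|^2\le\frac{2LmN}{B}.
\]
Let $Y_{n+1}=Y_n-h\nabla U(Y_n)+\sqrt{2h}\,\xi_n$ be started from its invariant law $\Pi_h$. The batch error is conditionally centered, and $X\mapsto X-h\nabla U(X)$ is $(1-\alpha h)$-Lipschitz. Therefore
\[
\E\|X_{n+1}-Y_{n+1}\|^2\le(1-\alpha h)\,\E\|X_n-Y_n\|^2+2h^2LmN/B .
\]
Letting $n\to\infty$ shows that $\W^2(\Pi_{h,B},\Pi_h)\le2LhmN/(\alpha B)$. Lemma~\ref{lem:ula}, applied to $\Pi$ in dimension $mN$, bounds $\W(\Pi_h,\Pi)$ by $6Lh\sqrt{mN/\alpha}$. \qed

\subsection{Proof of Proposition~\ref{prop:log}}

Let $X\sim\Pi$, and let $u_1,\dots,u_m$ be independent uniform variables on $(0,1)$, independent of $X$. Let $x_i$ be the $\lceil Nu_i\rceil$-th smallest entry of row $i$, and let $y_i$ be the $u_i$-quantile of $q_*^i$. Given $X$, the pair $(x,y)$ is an optimal coupling of $q_X$ and $q_*$. By strong convexity,
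\[
\alpha\err(\Pi)^2\le\sum_{i=1}^m\E\big[(\partial_iV(x)-\partial_iV(y))(x_i-y_i)\big].
\]
Given $(X,u_i)$, we have $x_{-i}\sim q_X^{-i}$ and $y_{-i}\sim q_*^{-i}$. So the $i$-th term equals
\[
\E\big[(f'(x_i)-V_i'(y_i))(x_i-y_i)\big],\qquad f=\bar V_i(\cdot,q_X^{-i}).
\]
Condition on all rows except the $i$-th. Then $f$ is fixed, and row $i$ is an i.i.d.\ sample from the regular distribution proportional to $e^{-f}$. Lemma~\ref{lem:order} bounds the conditional expectation by $(3+\log N)/N$, whatever $f$ is. \qed

\subsection{Proof of Proposition~\ref{prop:bias}}

Let $\rho=e^{-F}$ be the law of the first column of $X\sim\Pi$. Its marginals are $\mu^i=e^{-F_i}$. All of these are regular by Lemma~\ref{lem:facts}(a). We show that $\rho$ is within $O(1/N)$ of the product $\mu$, and deduce that $\mu$ is equally close to $q_*$. Put
\[
e_i(x)=\partial_iF(x)-F_i'(x_i),\qquad\eta=\kappa^{5/2}/N\le1/2 .
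\]

\subsubsection*{Step 1: The score of one column}
We claim that for every $t\in\R$,
\begin{equation}\label{eq:score}
\E_\rho[e_i\mid x_i=t]=0,\qquad\E_\rho[e_i^2\mid x_i=t]\le\alpha\kappa^3/N^2 .
\end{equation}
Throughout this step we condition $\Pi$ on $X^{i,1}=t$, which leaves a regular distribution. Let $A=\partial_{i,1}U=\bar V_i'(t,q_X^{-i})$, and let $X^{-i,j}$ be column $j$ without its $i$-th entry. Differentiating the marginal densities under the integral sign gives
\[
F_i'(t)=\E A,\qquad\partial_iF(t,X^{-i,1})=\E[A\mid X^{-i,1}],
\]
where $t$ is placed in position $i$. This proves the first claim.

Exchanging columns $1$ and $j$ in all rows other than $i$ preserves both $A$ and the conditional law. Hence the variables
\[
g_j=e_i(t,X^{-i,j})=\E[A\mid X^{-i,j}]-\E A,\qquad j\in[N],
\]
have a common variance $v$. They are Lipschitz $C^1$ functions of disjoint sets of entries. Since $\partial_iV$ is $L$-Lipschitz, $A$ is an $(L/\sqrt N)$-Lipschitz function of the array. The Poincar\'e inequality gives $\var A\le L^2/(\alpha N)$. By Lemma~\ref{lem:var},
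\[
Nv=\cov\Big(A,\sum_jg_j\Big)\le\sqrt{\frac{L^2}{\alpha N}}\,\sqrt{\kappa Nv}.
\]
This proves the second claim.

\subsubsection*{Step 2: A test function}
Let $S_i$ be the increasing map that transports $\mu^i$ to $q_*^i$. It is a $C^1$ diffeomorphism, and it is bi-Lipschitz by Lemma~\ref{lem:facts}(b). Write $S(x)=(S_i(x_i))_i$ and $b(x)=x-S(x)$, and set
\[
\psi=\langle\nabla V,b\rangle,\qquad\delta^2=\E_\mu\|b\|^2=\W^2(\mu,q_*),\qquad D_i=\E_{\mu^i}\big[S_i'+1/S_i'-2\big]\ge0 .
\]
Under $\Pi$, every $X_J$ has law $\rho$. So \eqref{eq:gradU} and integration by parts give
\[
\E_\rho\psi=\sum_i\E_\Pi\big[\partial_{i,1}U(X)\,b_i(X^{i,1})\big]=\sum_i\big(1-\E_{\mu^i}S_i'\big).
\]
Under $\mu$, the vector $S(x)$ has law $q_*$. Integrating by parts under $q_*^i\propto e^{-V_i}$ gives
\[
\E_\mu\langle\nabla V(S(x)),b(x)\rangle=\sum_i\E_{y\sim q_*^i}\big[V_i'(y)(S_i^{-1}(y)-y)\big]=\sum_i\big(\E_{\mu^i}[1/S_i']-1\big).
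\]
By strong convexity, $\E_\mu\psi$ exceeds the last quantity by at least $\alpha\delta^2$. Therefore
\begin{equation}\label{eq:testlower}
\alpha\delta^2+\sum_iD_i\le\E_\mu\psi-\E_\rho\psi .
\end{equation}

\subsubsection*{Step 3: Comparing $\mu$ and $\rho$}
Apply Lemma~\ref{lem:semigroup} to $\psi$, with the processes $Z_t$ and $K_t^i\le e^{-\alpha t}$ defined there. Note that $Z_t^i\sim\mu^i$ for all $t$, and that
\[
\partial_i\psi=(\nabla^2V\,b)_i+b_i'\,\partial_iV .
\]
By Cauchy--Schwarz and \eqref{eq:score}, the terms $(\nabla^2V\,b)_i$ contribute at most
\[
\int_0^\infty e^{-\alpha t}\,\frac{\sqrt{m\alpha\kappa^3}}{N}\,L\delta\,\rd t=\eta\sqrt{m\alpha}\,\delta .
\]

For the term $b_i'\,\partial_iV$, condition on $Z_0^i$ and on the $i$-th Brownian motion. This fixes $K_t^i$ and $Z_t^i$. The vector $Z_0^{-i}$ then has the regular law $\rho(\cdot\mid x_i=Z_0^i)$, and the other coordinates evolve autonomously. By Lemma~\ref{lem:facts}(a,c) and the law of total variance, the conditional variance of $\partial_iV(Z_t)$ is at most
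\[
\frac{L^2(1-e^{-2\alpha t})}{\alpha}+\frac{L^2e^{-2\alpha t}}{\alpha}=\frac{L^2}{\alpha}.
\]
By \eqref{eq:score}, $e_i(Z_0)$ is conditionally centered. So the conditional mean of $e_i(Z_0)\,\partial_iV(Z_t)$ is at most $L\kappa^{3/2}/N=\alpha\eta$ in absolute value. After integration in $t$, this term contributes at most $\eta\,\E_{\mu^i}|1-S_i'|$. Since $D_i=\E[(1-S_i')^2/S_i']$ and $\E S_i'\le2+D_i$, Cauchy--Schwarz gives
\[
\eta\,\E_{\mu^i}|1-S_i'|\le\eta\sqrt{D_i(2+D_i)}\le\eta\sqrt{2D_i}+\eta D_i\le\eta^2+D_i .
\]
Inserting both bounds in \eqref{eq:testlower}, we obtain $\alpha\delta^2\le\eta\sqrt{m\alpha}\,\delta+m\eta^2$. Hence $\sqrt\alpha\,\delta\le2\eta\sqrt m$. \qed

\subsection{Proof of the first part of Theorem~\ref{thm:lower}}\label{sec:lower1}

By Proposition~\ref{prop:chain} and \eqref{eq:errlip}, $\Err=\sup_V\err(\Pi_{h,B})$. So we may assume that the chain is stationary.

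Steps 2 and 3 use potentials on $\R^2$. To pass to dimension $m$, sum $\lfloor m/2\rfloor$ copies acting on disjoint pairs of coordinates, and add $\alpha x_m^2/2$ if $m$ is odd. The solution $q_*$ factorizes, and each pair of rows evolves as the two-dimensional algorithm. The squared error is thus multiplied by at least $m/3$.

\subsubsection*{Step 1: The particle term}
Take $V=\alpha\|x\|^2/2$. The stationary entries are i.i.d.\ $N(0,\sigma^2)$ with $\sigma^2=1/(\alpha(1-\alpha h/2))\ge1/\alpha$. Let $X'$ be an independent copy of $X$. Lemma~\ref{lem:facts}(d), convexity in each row, and the triangle inequality give
\[
\frac{cm\log\log N}{\alpha N}\le\E\W^2\big(q_X,N(0,\sigma^2I)\big)\le\E\W^2(q_X,q_{X'})\le4\err(\Pi_{h,B})^2 .
\]

\subsubsection*{Step 2: The batch term}
Take $V(x)=\frac a2(x_1^2+x_2^2)+bx_1x_2$, where $a=(L+\alpha)/2$ and $b=(L-\alpha)/2\ge L/4$. The Hessian has eigenvalues $\alpha$ and $L$, and $q_*=N(0,I/a)$.

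The batch shifts all entries of a row by the same amount. Hence the expected empirical variance $v$ of either row solves $v=(1-ha)^2v+2h(1-1/N)$, and so $v\ge1/(2L)$. Let $\bar X^i$ be the mean of row $i$, and let $s(X)=(\bar X^1-\bar X^2)/\sqrt2$. Let $\zeta_n^i$ be the batch mean of row $i$ minus $\bar X_n^i$. Then
\[
s(X_{n+1})=(1-\alpha h)\,s(X_n)+\frac{hb}{\sqrt2}(\zeta_n^1-\zeta_n^2)+\sqrt{2h/N}\,\omega_n,\qquad\omega_n\sim N(0,1).
\]
Given $X_n$, the variables $\zeta_n^1,\zeta_n^2,\omega_n$ are independent and centered. Also $\E(\zeta_n^i)^2=v/B$. Stationarity gives
\begin{equation}\label{eq:gauss}
\E s(X)^2=\frac{h^2b^2v/B+2h/N}{\alpha h(2-\alpha h)}\ge\frac{Lh}{64\alpha B}+\frac1{\alpha N}.
\end{equation}
Since $\W(q_X,q_*)\ge|s(X)|$, we conclude that $\Err\ge c\sqrt{m/\alpha}\sqrt{Lh/B}$.

\subsubsection*{Step 3: The discretization term}
We use a target in which the variance error of a stiff coordinate displaces a soft one. Let $a=3\alpha/2\le b=3L/4$, and take
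\[
V(x)=\tilde V(\sqrt a\,x_1,\sqrt b\,x_2),\qquad\tilde V(s,t)=\frac{s^2+t^2}{2}+\frac19\sin s\,\big(\cos t-e^{-1/2}\big).
\]
We have $\frac23I\preceq\nabla^2\tilde V\preceq\frac43I$, so Assumption~\ref{ass} holds. Under $N(0,1)$, the means of $\sin$ and $\cos$ are $0$ and $e^{-1/2}$. By Lemma~\ref{lem:fixed}, $q_*$ is therefore standard Gaussian in the variables $(s,t)$.

Let $s_n^j,t_n^j$ be the rescaled particles, and let $\langle\cdot\rangle$ denote an average over $j$. Put $\delta=\sqrt a\,\err(\Pi_{h,B})$ and $\tau=bh\le3/4$. The variables $\langle s_n\rangle$, $\langle\sin s_n\rangle$ and $\langle\cos s_n\rangle-e^{-1/2}$ have $L^2$ norm at most $\delta$, because the test functions are 1-Lipschitz. The mean drift of the first row vanishes at stationarity:
\[
\E\langle s_n\rangle+\tfrac19\,\E\big[\langle\cos s_n\rangle\big(\langle\cos t_n\rangle-e^{-1/2}\big)\big]=0 .
\]
Replacing $\langle\cos s_n\rangle$ by $e^{-1/2}$, we find
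\begin{equation}\label{eq:coslower}
e^{-1/2}\,\big|\E\langle\cos t_n\rangle-e^{-1/2}\big|\le11\delta .
\end{equation}

The second row follows
\[
t_{n+1}^j=(1-\tau)t_n^j+\frac\tau9\,\theta_n\sin t_n^j+\sqrt{2\tau}\,\xi_n^{2,j},
\]
where $\theta_n$ is the batch mean of $\sin s$. Let $\tilde t_n^j$ follow the same recursion without the middle term, from the same starting point. Then
\[
t_n^j-\tilde t_n^j=\frac\tau9\sum_{k<n}(1-\tau)^{n-1-k}\,\theta_k\sin t_k^j .
\]
Here $\theta_k$ is $\langle\sin s_k\rangle$ plus a martingale difference of variance at most $1/B$. Treating the first part by Minkowski's inequality and the second by orthogonality gives
\[
\|t_n^j-\tilde t_n^j\|_{L^2}\le\big(\delta+\sqrt{\tau/B}\big)/9 .
\]
As $n\to\infty$, $\tilde t_n^j$ converges in law to a centered Gaussian of variance $1/(1-\tau/2)\ge1+\tau/2$. Hence $\lim_n\E\cos\tilde t_n^j\le e^{-1/2-\tau/4}\le e^{-1/2}(1-\tau/5)$. Comparison with \eqref{eq:coslower} yields $\tau\le C(\delta+\sqrt{\tau/B})$. In dimension $m$, this and Step 2 give
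\[
\sqrt{m/\alpha}\,Lh\le C\big(\Err+\sqrt{m/\alpha}\sqrt{Lh/B}\big)\le C\,\Err .
\]
Adding the bounds of the three steps proves the first part of the theorem. \qed

\subsection{Proof of the second part of Theorem~\ref{thm:lower}}

Let $K=\min\{N,\kappa/N\}$. It suffices to find $V$ with
\begin{equation}\label{eq:goal}
\err(\Pi)^2\ge\frac{cm\log K}{\alpha N}.
\end{equation}
Indeed, $|\err(\Pi)-\err(\Pi_{h,B})|\le C\,\Err$ by Proposition~\ref{prop:chain}, \eqref{eq:errlip} and the first part, so that $\err(\Pi)\le C\,\Err$. After rescaling we may assume $\alpha=1$ and $L=\kappa$.

Fix a sufficiently large universal constant $C_2$. If $K<64C_2$, the first part already gives the claim. Otherwise let $\ell\ge1$ be the largest integer with $2^{6\ell}\le K/C_2$, and put $r=2^{-\ell}$. Then $\ell\ge c\log K$. Take $\nu\propto e^{-f}$, $R$ and $\phi_1,\dots,\phi_\ell$ from Lemma~\ref{lem:gadget}.

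The idea is as follows. The interaction $R$ is invisible to the mean-field problem, but finitely many particles can lower their energy by about $\ell/N$ through correlated fluctuations. We couple this gain to one additional coordinate, which then moves by about $\sqrt{m\ell/N}$.

\subsubsection*{Step 1: Correlating two rows}
Let $\eta^2=c_0/4$ and $\beta=\eta^2\sum_kR_k\ge c_0^2\ell/4$, with $c_0$ and $R_k$ as in Lemma~\ref{lem:gadget}. For independent uniform signs $\zeta_1,\dots,\zeta_\ell$, put
\[
u_\zeta=\frac{\eta}{\sqrt N}\sum_k\zeta_k\phi_k .
\]
Since $C_0/r\le\sqrt N$, we have $|u_\zeta|\le1/2$. Let $P$ be the law of a $2\times N$ array whose entries are independent given $\zeta$, with law $(1+u_\zeta)\nu$ in the first row and $(1-u_\zeta)\nu$ in the second. We bound its divergence by the second moment method for mixtures \cite{IS03}. With $\zeta'$ an independent copy of $\zeta$,
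\begin{align}
\KL(P\|\nu^{\otimes2N})&\le\log\int\Big(\frac{\rd P}{\rd\nu^{\otimes2N}}\Big)^2\rd\nu^{\otimes2N}=\log\E\Big(1+\frac{\eta^2\langle\zeta,\zeta'\rangle}{N}\Big)^{2N}\notag\\
&\le\ell\log\cosh(2\eta^2)\le2\eta^4\ell\le\beta/2 .\label{eq:KLP}
\end{align}
Under $P$, any pair consisting of one entry from each row has the law
\[
\bar P=\Big(1-\frac{\eta^2}{N}\sum_k\phi_k\otimes\phi_k\Big)\,\nu\otimes\nu\le2\,\nu\otimes\nu .
\]
Using the Poincar\'e inequality for $\nu\otimes\nu$ in the last step, we get
\begin{equation}\label{eq:energyP}
\E_{\bar P}R=-\beta/N,\qquad\E_{\bar P}R^2\le2\,\E_{\nu\otimes\nu}R^2\le2C_0^2r^{-6}.
\end{equation}

\subsubsection*{Step 2: The potential}
Let $M=\lfloor(m-1)/2\rfloor\ge m/4$. We use coordinates $z_1,\dots,z_M\in\R^2$ and $s\in\R$. A leftover coordinate, if there is one, is given an independent standard Gaussian law and ignored. Define
\[
\sigma^2=\frac{M\beta}{2N},\qquad w=\frac{\sigma^2}{400},\qquad\mathcal R=\sum_{a=1}^MR(z_a),\qquad T=\mathcal R+2\sigma s,\qquad\Phi=\mathcal R+\sqrt{w^2+T^2}.
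\]
With $q_0=\nu^{\otimes2M}\otimes N(0,1)$, take $V=-\log q_0+\Phi$.

The Hessian of $V$ is the sum of two matrices. The first is block diagonal. Its $s$-block is $1$, and its other blocks are the Hessians in Lemma~\ref{lem:gadget}(b) with $\theta=1+T/\sqrt{w^2+T^2}\in[0,2]$. The second is positive semidefinite of rank one, with norm at most
\[
\|\nabla T\|^2/w\le(MC_0^2r^{-6}+4\sigma^2)/w\le CNr^{-6}.
\]
Since $r^{-6}\le\kappa/(C_2N)$, we have $I\preceq\nabla^2V\preceq\kappa I$ for $C_2$ large. Moreover $M\ge N^3/4\ge C_2N^2r^{-6}/4$ and $\sigma^2\ge cM/N$. So for $C_2$ large,
\begin{equation}\label{eq:Delta}
\Delta:=w+\sqrt{2M}\,C_0r^{-3}+2\sigma\le\sigma^2/200 .
\end{equation}

\subsubsection*{Step 3: The mean of $s$ under $q_*$}
The solution $q_*$ minimizes $\KL(q\|q_0)+\E_q\Phi$ over product distributions. Under $q_0$, both $\mathcal R$ and $T$ are centered, so the value at $q_0$ is at most $\sqrt{w^2+\var T}\le\Delta$.

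By Lemma~\ref{lem:fixed} and Lemma~\ref{lem:gadget}(a,b), $\nu\otimes\nu$ solves the MFVI problem for the potential $f(x)+f(y)+R(x,y)$. In other words, $\KL(q'\|\nu\otimes\nu)+\E_{q'}R\ge0$ for every product distribution $q'$ on $\R^2$. Since $\Phi\ge\mathcal R$, the value at $q_*$ is at least the divergence of its $s$-marginal from $N(0,1)$. That divergence is at least $(\E_{q_*}s)^2/2$. Hence
\begin{equation}\label{eq:meanq}
|\E_{q_*}s|\le\sqrt{2\Delta}\le\sigma/10 .
\end{equation}

\subsubsection*{Step 4: The mean of $s$ under $\Pi$}
The function $-\log q_0$ is a sum of functions of single coordinates. By the Gibbs variational principle, $\Pi$ therefore minimizes
\[
\mathcal G(\Pi')=\frac1N\KL(\Pi'\|q_0^{\otimes N})+\E_{\Pi'}\int\Phi\,\rd q_X .
\]
Take $\Pi'=P^{\otimes M}\otimes N(\sigma,1)^{\otimes N}$. Then $\E_{\Pi'}q_X=\bar P^{\otimes M}\otimes N(\sigma,1)$. By \eqref{eq:energyP}, under this law $\mathcal R$ has mean $-2\sigma^2$, $T$ is centered, and $\E\sqrt{w^2+T^2}\le\Delta$. Using \eqref{eq:KLP},
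\[
\mathcal G(\Pi)\le\mathcal G(\Pi')\le\sigma^2+\frac{\sigma^2}{2}-2\sigma^2+\Delta=-\frac{\sigma^2}{2}+\Delta .
\]
On the other hand, $\Phi\ge\mathcal R-T=-2\sigma s$. Writing $\bar s(X)=\int s\,\rd q_X$, we get $\mathcal G(\Pi)\ge-2\sigma\,\E_\Pi\bar s$. With \eqref{eq:Delta}, this shows that $\E_\Pi\bar s\ge\sigma/4-\sigma/400$. Finally, by \eqref{eq:meanq},
\[
\err(\Pi)\ge|\E_\Pi\bar s-\E_{q_*}s|\ge\sigma/8 .
\]
Since $\sigma^2\ge cm\ell/N$, this proves \eqref{eq:goal}. \qed

\section{Technical lemmas}\label{sec:lemmas}

The first two lemmas collect the known results that we use.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] \textup{\cite{BL76}} Marginals and conditionals of a regular distribution are regular. Under a regular distribution, $\var g\le\alpha^{-1}\E\|\nabla g\|^2$ for every Lipschitz $g$.
\item[(b)] \textup{\cite{Caf00}} If $\nabla^2F_0\preceq aI$ and $\nabla^2F_1\succeq bI$ with $a,b>0$, the optimal transport map from the probability density $e^{-F_0}$ to the probability density $e^{-F_1}$ is $\sqrt{a/b}$-Lipschitz.
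\item[(c)] \textup{\cite[Section 4.7]{BGL14}} Let $Z_t$ be the Langevin diffusion of a regular distribution, and let $g$ be $1$-Lipschitz. Then $\var(g(Z_t)\mid Z_0)\le(1-e^{-2\alpha t})/\alpha$, and $\E[g(Z_t)\mid Z_0]$ is an $e^{-\alpha t}$-Lipschitz function of $Z_0$.
\item[(d)] \textup{\cite[Corollary 6.14]{BL19}} The empirical measure $\hat z$ of $N\ge3$ independent standard Gaussian variables satisfies $\E\W^2(\hat z,N(0,1))\asymp N^{-1}\log\log N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Theorem 1 of \cite{PW26}]\label{lem:ula}
Let $\pi=e^{-F}$ be regular on $\R^d$, and let $0<h\le1/L$. The invariant law $\pi_h$ of the chain $Y_{n+1}=Y_n-h\nabla F(Y_n)+\sqrt{2h}\,\xi_n$, with independent standard Gaussian $\xi_n$, satisfies $\W(\pi_h,\pi)\le6Lh\sqrt{d/\alpha}$.
\end{lemma}

The next lemma is the source of the bound that does not depend on $L$. Its proof uses the density-quantile functions that are central to \cite{BL19}.

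\begin{lemma}\label{lem:order}
Let $e^{-f}$ and $e^{-g}$ be regular distributions on $\R$, with quantile functions $Q_f$ and $Q_g$. Let $z_{(1)}\le\dots\le z_{(N)}$ be an ordered i.i.d.\ sample from $e^{-f}$. For an independent uniform $u\in(0,1)$, put $x=z_{(\lceil Nu\rceil)}$ and $y=Q_g(u)$. Then
\[
\E\big[(f'(x)-g'(y))(x-y)\big]\le\frac{3+\log N}{N}.
\]
\end{lemma}

\begin{proof}
Since $x\sim e^{-f}$ and $y\sim e^{-g}$, integration by parts gives $\E[f'(x)x]=\E[g'(y)y]=1$. We bound the two cross terms from below. Let $I_f=e^{-f\circ Q_f}$. Then $Q_f'=1/I_f$ and $I_f'=-f'\circ Q_f$, so $I_f$ is concave. It vanishes at $0$ and $1$. The same holds for $I_g$.

Summation by parts gives
\[
\E[g'(y)x]=\sum_{k=1}^N\E z_{(k)}\Big(I_g\big(\tfrac{k-1}N\big)-I_g\big(\tfrac kN\big)\Big)=\sum_{k=1}^{N-1}I_g\big(\tfrac kN\big)\,d_k .
\]
Here $d_k=\E(z_{(k+1)}-z_{(k)})$. It is the integral over $z\in\R$ of the probability that exactly $k$ sample points lie below $z$, that is,
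\[
d_k=\binom Nk\int_0^1\frac{t^k(1-t)^{N-k}}{I_f(t)}\,\rd t .
\]
Let $\bar y_k$ be the average of $Q_g$ over $[\frac{k-1}N,\frac kN]$. Since $\sum_j\E f'(z_{(j)})=0$, summation by parts also gives
\[
\E[f'(x)y]=\frac1N\sum_{k=1}^{N-1}a_k(\bar y_{k+1}-\bar y_k),\qquad a_k=\sum_{j>k}\E f'(z_{(j)}).
\]
A sample point has rank above $k$ when at least $k$ of the others lie below it. Hence
\[
a_k=-N\int_0^1I_f'(t)\,\mathbb P\big(\mathrm{Bin}(N-1,t)\ge k\big)\,\rd t=k(N-k)\binom Nk\int_0^1I_f(t)\,t^{k-1}(1-t)^{N-k-1}\,\rd t .
\]
Next, $N(\bar y_{k+1}-\bar y_k)$ is the mean of $1/I_g$ under a triangular distribution centered at $k/N$. Since $1/I_g$ is convex, this mean is at least $1/I_g(k/N)$. The inequality of arithmetic and geometric means now eliminates $g$:
\[
\E[g'(y)x]+\E[f'(x)y]\ge\frac2N\sum_{k=1}^{N-1}\sqrt{a_kd_k}.
\]
The Cauchy--Schwarz inequality eliminates $f$:
\[
\sqrt{a_kd_k}\ge\sqrt{k(N-k)}\binom Nk\int_0^1t^{k-\frac12}(1-t)^{N-k-\frac12}\,\rd t=w_kw_{N-k},\qquad w_k=\frac{\sqrt k\,\Gamma(k+\frac12)}{k!}.
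\]
By log-convexity of $\Gamma$, we have $(k!)^2\le(k+\frac12)\Gamma(k+\frac12)^2$. Thus $w_k\ge(1+\frac1{2k})^{-1/2}\ge1-\frac1{4k}$. The expectation in the lemma is therefore at most
\[
2-\frac2N\sum_{k=1}^{N-1}\Big(1-\frac1{4k}-\frac1{4(N-k)}\Big)=\frac1N\Big(2+\sum_{k=1}^{N-1}\frac1k\Big)\le\frac{3+\log N}{N}.\qedhere
\]
\end{proof}

The following is a consequence of the Helffer--Sj\"ostrand formula \cite{HS94} in variational form. The argument is close to the $H^{-1}$ inequality of Barthe and Klartag \cite{BK19}.

\begin{lemma}\label{lem:var}
Let $e^{-F}$ be regular on $\R^d$, and let $g_1,\dots,g_N$ be Lipschitz $C^1$ functions of pairwise disjoint sets of coordinates. Then $\var(\sum_jg_j)\le\kappa\sum_j\var g_j$.
\end{lemma}

\begin{proof}
For $v\in C_c^\infty(\R^d;\R^d)$, put
\[
\mathcal Q(v)=\E\|\nabla v\|^2+\E\langle v,\nabla^2F\,v\rangle,\qquad v^*=\langle\nabla F,v\rangle-\operatorname{div}v .
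\]
For a Lipschitz $C^1$ function $g$, integration by parts gives $\E v^*=0$, $\E\langle\nabla g,v\rangle=\E[gv^*]$, and
\[
\E(v^*)^2=\E\operatorname{tr}\big((\nabla v)^2\big)+\E\langle v,\nabla^2F\,v\rangle\le\mathcal Q(v).
\]
Equality holds when $v$ is a gradient. The functions $(\nabla u)^*$ with $u\in C_c^\infty$ are dense among the centered functions in $L^2(e^{-F})$ \cite{CFM04}. Hence
\begin{equation}\label{eq:HS}
\var g=\sup_v\big\{2\,\E\langle\nabla g,v\rangle-\mathcal Q(v)\big\}.
\end{equation}
Given $v$, let $v_j$ keep the components of $v$ that belong to the coordinates of $g_j$, and set the others to zero. Then
\[
\mathcal Q(v)\ge\sum_j\big(\E\|\nabla v_j\|^2+\alpha\,\E\|v_j\|^2\big)\ge\kappa^{-1}\sum_j\mathcal Q(v_j).
\]
So for $g=\sum_jg_j$, the expression in braces in \eqref{eq:HS} is at most
\[
\kappa\sum_j\big\{2\,\E\langle\nabla g_j,v_j/\kappa\rangle-\mathcal Q(v_j/\kappa)\big\}\le\kappa\sum_j\var g_j .\qedhere
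\]
\end{proof}

\begin{lemma}\label{lem:semigroup}
Let $\rho=e^{-F}$ on $\R^m$ and $\mu^i=e^{-F_i}$ on $\R$ be regular. Put $\mu=\mu^1\otimes\cdots\otimes\mu^m$ and $e_i(x)=\partial_iF(x)-F_i'(x_i)$. Let $Z_0\sim\rho$, and let
\[
\rd Z_t^i=-F_i'(Z_t^i)\,\rd t+\sqrt2\,\rd\mathsf B_t^i,\qquad K_t^i=\exp\Big(-\int_0^tF_i''(Z_s^i)\,\rd s\Big),
\]
where the Brownian motions $\mathsf B^i$ are independent of each other and of $Z_0$. If $\psi\in C^1(\R^m)$ and $\nabla\psi$ grows at most linearly, then
\[
\E_\mu\psi-\E_\rho\psi=\int_0^\infty\sum_{i=1}^m\E\big[e_i(Z_0)\,K_t^i\,\partial_i\psi(Z_t)\big]\,\rd t .
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the semigroup of $Z$, with generator $\mathcal A=\sum_i(\partial_i^2-F_i'\partial_i)$. Differentiating the flow in its starting point gives $\partial_iP_t\psi(x)=\E[K_t^i\,\partial_i\psi(Z_t)\mid Z_0=x]$.

Suppose first that $\psi\in C_c^\infty$. Then $\nabla P_t\psi$ and $\mathcal AP_t\psi=P_t\mathcal A\psi$ are bounded. For $u=P_t\psi$ we have $\rho\,(\mathcal Au-\langle e,\nabla u\rangle)=\operatorname{div}(\rho\nabla u)$, which integrates to zero. Hence
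\[
\frac{\rd}{\rd t}\E_\rho P_t\psi=\E_\rho\langle e,\nabla P_t\psi\rangle .
\]
Integrate in $t$, and use $P_t\psi\to\E_\mu\psi$ as $t\to\infty$. A general $\psi$ is a pointwise limit, together with its gradient, of functions in $C_c^\infty$ whose gradients obey a common linear growth bound. The formula passes to the limit by dominated convergence, since $K_t^i\le e^{-\alpha t}$ and $\sup_t\E\|Z_t\|^2<\infty$.
\end{proof}

The last lemma builds a convex interaction that acts on $\ell$ dyadic scales at once.

\begin{lemma}\label{lem:gadget}
There are universal constants $0<c_0\le1\le C_0$ with the following property. For every integer $\ell\ge1$, with $r=2^{-\ell}$, there exist $f\in C^2(\R)$, $R\in C^2(\R^2)$ and functions $\phi_1,\dots,\phi_\ell$ on $\R$ such that, with $\nu\propto e^{-f}$:
\begin{enumerate}
\item[(a)] $R$ is symmetric, $\int R(x,y)\,\nu(\rd y)=0$ for all $x$, and $\|\nabla R\|\le C_0r^{-3}$;
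\item[(b)] for $\theta\in[0,2]$, the Hessian of $f(x)+f(y)+\theta R(x,y)$ lies between $I$ and $C_0r^{-4}I$;
\item[(c)] the $\phi_k$ have disjoint supports, are centered and orthonormal in $L^2(\nu)$, satisfy $|\phi_k|\le C_0/r$, and
\[
R_k:=\iint R(x,y)\phi_k(x)\phi_k(y)\,\nu(\rd x)\nu(\rd y)\ge c_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(x)=x^2/2-\log x$ for $x\ge r$. Extend $f$ to a $C^2$ function by taking $f''=1+r^{-3}$ on $(-\infty,0]$ and $f''$ affine on $[0,r]$. Since $f'(r)<0$ and $f''\ge r^{-2}$ on $(-\infty,r]$, we have $e^{-f(y)}\le re^{-(r-y)^2/(2r^2)}$ for $y\le r$. It follows that $\int e^{-f}\asymp1$, and that the density of $\nu$ satisfies
\[
\nu(y)\asymp y\ \text{ on }[r,1],\qquad\nu(y)\le C\min\{1,y\}\ \text{ on }[r,\infty),\qquad\nu(y)\le Cre^{-(r-y)^2/(2r^2)}\ \text{ on }(-\infty,r].
\]
Choose $\chi\in C^2(\R)$ with $\chi'(+\infty)=0$, $\chi''=0$ on $(-\infty,r]$, $0\le\chi''(z)\le z^{-4}$ on $[r,2r]$, and $\chi''(z)=z^{-4}$ on $[2r,\infty)$. Then $|\chi'|\le r^{-3}$. Put $\bar\chi(x)=\int\chi(x+y)\,\nu(\rd y)$. We claim that
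\begin{equation}\label{eq:chibar}
0\le\bar\chi''(x)\le\int_r^\infty z^{-4}\nu(z-x)\,\rd z\le C_1\big(f''(x)-1\big)
\end{equation}
for a universal $C_1\ge1$. Only the last inequality needs proof.
\begin{itemize}
\item For $x\le0$, the integral is at most $Cr^{-3}$ because $\nu$ is bounded.
\item For $x\ge0$ and $z\ge r$, we have $\nu(z-x)\le Cz$. So the integral is at most $Cr^{-2}$, which suffices when $x\le2r$.
\item For $x>2r$, the same estimate bounds the part $z\ge x/2$ by $Cx^{-2}$. The part $z<x/2$ is at most $Cr^{-2}e^{-x^2/(8r^2)}\le Cx^{-2}$.
\end{itemize}
Now define
\[
R(x,y)=\frac1{2C_1}\Big(\chi(x+y)-\bar\chi(x)-\bar\chi(y)+\int\bar\chi\,\rd\nu\Big).
\]
Part (a) is immediate. Part (b) follows from \eqref{eq:chibar}, $0\le\chi''\le r^{-4}$ and $f''\le1+r^{-3}$.

For (c), fix $k\in[\ell]$ and let $s=2^{-k}$. The intervals $E_-=(s,4s/3)$ and $E_+=(5s/3,2s)$ lie in $[r,1]$ and have $\nu$-mass of order $s^2$. Put
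\[
\phi_k=\omega\Big(\frac{\mathbf 1_{E_+}}{\nu(E_+)}-\frac{\mathbf 1_{E_-}}{\nu(E_-)}\Big),\qquad\omega=\Big(\frac1{\nu(E_+)}+\frac1{\nu(E_-)}\Big)^{-1/2}\asymp s .
\]
This function is centered, has unit norm, and is bounded by $C/s$. Let $x_\pm,y_\pm$ be independent, with law $\nu$ conditioned on $E_\pm$. The additive terms of $R$ do not contribute to $R_k$, so
\[
R_k=\frac{\omega^2}{2C_1}\,\E\int_{x_-}^{x_+}\!\!\int_{y_-}^{y_+}\chi''(x+y)\,\rd y\,\rd x\ge\frac{\omega^2}{2C_1}\Big(\frac s3\Big)^2(4s)^{-4}\ge c_0 .\qedhere
\]
\end{proof}

\section{Discussions}\label{sec:disc}

For strongly convex and smooth potentials, we have determined the order of the batch and discretization errors of PAVI throughout the range $h\le1/L$. The particle error is of order $\sqrt{m\log\log N/(\alpha N)}$ once $N\ge\kappa^5$, and of order $\sqrt{m\log N/(\alpha N)}$ in the worst case over $\kappa$ and $m$.

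Outside the two regimes of Corollary~\ref{cor:sharp}, our bounds on the particle term can differ by a factor of at most $C\sqrt{\log N/\log\log N}$. In high dimension, the transition lies somewhere between $\kappa=N^{1/5}$ and $\kappa=N^{1+o(1)}$, and we do not know where. We also do not know whether $\log N$ is ever necessary in a fixed dimension.

Two extensions seem worthwhile. One is to block mean-field families, where Lemma~\ref{lem:order} needs a multivariate substitute. The other is to variants of PAVI that draw a separate batch for each particle. These have the same cost per iteration, and the batch lower bound proved here does not apply to them.

\begin{thebibliography}{99}

\bibitem{AL26} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.

\bibitem{BGL14} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

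\bibitem{BK19} F. Barthe and B. Klartag. Spectral gaps, symmetries and log-concave perturbations. arXiv:1907.01823, 2019.

\bibitem{BKM17} D. M. Blei, A. Kucukelbir and J. D. McAuliffe. Variational inference: A review for statisticians. \emph{J. Amer. Statist. Assoc.} 112:859--877, 2017.

\bibitem{BL19} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261(1259), 2019.

\bibitem{BL76} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22:366--389, 1976.

\bibitem{Caf00} L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214:547--563, 2000.

\bibitem{CFM04} D. Cordero-Erausquin, M. Fradelizi and B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214:410--427, 2004.

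\bibitem{DWZZ} Q. Du, K. Wang, E. Zhang and C. Zhong. A particle algorithm for mean-field variational inference. arXiv:2412.20385, version of December 2025.

\bibitem{HS94} B. Helffer and J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74:349--409, 1994.

\bibitem{IS03} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

\bibitem{JCP25} Y. Jiang, S. Chewi and A.-A. Pooladian. Algorithms for mean-field variational inference via polyhedral optimization in the Wasserstein space. \emph{Found. Comput. Math.}, 2025.

\bibitem{KZCEL24} Y. Kook, M. S. Zhang, S. Chewi, M. A. Erdogdu and M. B. Li. Sampling from the mean-field stationary distribution. In \emph{Conference on Learning Theory}, 3099--3136, 2024.

\bibitem{Lac22} D. Lacker. Quantitative approximate independence for continuous mean field Gibbs measures. \emph{Electron. J. Probab.} 27, 2022.

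\bibitem{Lac23} D. Lacker. Independent projections of diffusions: Gradient flows for variational inference and optimal mean field approximations. arXiv:2309.13332, 2023.

\bibitem{LMY24} D. Lacker, S. Mukherjee and L. C. Yeung. Mean field approximations via log-concavity. \emph{Int. Math. Res. Not.} 2024(7):6008--6042, 2024.

\bibitem{NV26} V. Nguyen and T. Vu. Stability of finite-batch particle mean-field variational inference beyond strong convexity. arXiv:2608.11486, 2026.

\bibitem{PW26} F. Pedrotti and P. A. Whalley. Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430, 2026.

\bibitem{YY22} R. Yao and Y. Yang. Mean-field variational inference via Wasserstein gradient flow. arXiv:2207.08074, 2022.

\end{thebibliography}

\end{document}
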